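\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{How many test-negative controls are enough? Exact identification thresholds for multiplex panels without equi-confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The test-negative design (TND) identifies vaccine effectiveness when a known control pathogen is unaffected by vaccination and is confounded exactly as strongly as the focal pathogen. We show that a multiplex panel can dispense with both equi-confounding and knowledge of which controls are valid. Suppose that the risks of the focal pathogen and the valid controls span at most $r$ dimensions as functions of an arbitrary unmeasured confounder, that these controls are not redundant, and that the infections are independent given the confounder. Up to $s$ of the $K$ controls, of unknown identity, may be invalid in any way. We prove that the causal risk ratio among the vaccinated is identified in every such population if and only if $K\ge 2r+2s-1$. It is then a harmonic mean of pathogen-specific odds ratios, with signed weights determined by co-detections. We also find the exact threshold for identification in almost every population: $K\ge r+s+1$ for $2\le r\le4$, and $K\ge r+s+2$ for all $r\ge5$. No external negative control exposure, rare-disease approximation or homogeneous vaccine effect is required. Pairwise co-detections attain both thresholds, and neither threshold is lowered by higher-order co-detections or by observing the whole cohort.
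\end{abstract}

\section{Introduction}

A test-negative study enrolls patients who seek care for a common syndrome and compares vaccination between those with and without a focal infection \cite{jackson}. Multiplex assays reveal which other pathogens these patients carry. Boyer et al.\ \cite{source} showed that each such pathogen identifies vaccine effectiveness (VE) if it is unaffected by the vaccine and satisfies \emph{equi-confounding}, meaning that confounding multiplies its risk and the focal risk by the same factor.

Their discussion also shows why this condition is demanding. Pathogens may depend to different degrees on exposure and on care-seeking, so that no single control is confounded like the focal pathogen. Pooling yields a convex combination of the pathogen-specific odds ratios, and cannot help when all are biased in one direction. Moreover, controls invalidated by cross-protection, another vaccine or a separate testing pathway must be recognized and removed. Boyer et al.\ leave open the extension of proximal causal inference to this setting.

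This suggests a question of design: given several dimensions of confounding and several unrecognized invalid controls, how large must the panel be?

In this article we answer that question exactly in a latent factor model. We review existing results (Section~\ref{sec:review}), generalize the identifying formula (Section~\ref{sec:rank}), present two necessary and sufficient panel sizes (Section~\ref{sec:thresholds}), give an example (Section~\ref{sec:example}), and discuss limitations (Section~\ref{sec:discussion}). Formal statements and proofs are in the appendices. The main results are Propositions~\ref{prop:uniform} and~\ref{prop:generic}.

\section{A review of identification in the TND}\label{sec:review}

\subsection{Setup and notation}
We work within one stratum of measured covariates $X$, which we suppress. Let $V$ indicate vaccination. For $j\in\{+,1,\dots,K\}$, let $Y_j$ indicate being tested and positive for pathogen $j$, where $+$ is focal. Several components of $Y=(Y_+,Y_1,\dots,Y_K)$ may equal one. Pan-negative episodes are discarded, so the \emph{TND law} is the distribution of $(V,Y)$ given $Y\ne0$. For a nonempty set $S$ of pathogens, put
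\[
q_v(S)=\Pr(V=v,\ Y_j=1\text{ for all }j\in S),
\]
abbreviated to $q_v(j)$ and $q_v(j,k)$ for singletons and pairs. By inclusion--exclusion, knowing the TND law is equivalent to knowing all $q_v(S)$ up to one common positive factor.

\subsection{Target causal estimand}
Writing $Y^v$ for potential outcomes, the target is the risk ratio among the vaccinated,
\[
RR_V=\frac{\Pr(Y_+^1=1\mid V=1)}{\Pr(Y_+^0=1\mid V=1)}=\frac{q_1(+)}{\tau},
\qquad \tau=\Pr(V=1,\,Y_+^0=1)>0,
\]
and VE is $1-RR_V$.

\subsection{Identification under equi-confounding}
The pathogen-specific contrast is
\[
OR_k=\frac{q_1(+)\,q_0(k)}{q_0(+)\,q_1(k)}.
\]
This is the usual odds ratio when infections are mutually exclusive, and the exponentiated difference-in-differences contrast of \cite{source} otherwise. If the vaccine does not affect control $k$, then $OR_k=RR_V$ under no unmeasured confounding \cite{schnitzer} and, more generally, under equi-confounding \cite{boyer,source}:
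\begin{equation}\label{eq:equi}
\frac{\Pr(Y_+^0=1\mid V=1)}{\Pr(Y_+^0=1\mid V=0)}=\frac{\Pr(Y_k^0=1\mid V=1)}{\Pr(Y_k^0=1\mid V=0)}.
\end{equation}

\subsection{Identification with proxies}
Proximal methods replace \eqref{eq:equi} by a bridge function learned from two sets of proxies \cite{miao,bridge,deaner}. Li et al.\ \cite{li} developed this approach for the TND. They require a known valid negative control exposure and outcome, and a vaccine effect that the latent confounder does not modify. Zhou et al.\ \cite{zhou} showed that conditionally independent outcomes can act as proxies for one another, an idea we use below. Their categorical result assumes population sampling and two outcomes with at least as many levels as the confounder.

Invalid proxies have been treated by Yu et al.\ \cite{yu}, who assume a valid outcome proxy, and by Rakshit et al.\ \cite{rakshit}, who allow both kinds of proxy to be invalid in linear structural equations. These models and ours are not nested. To our knowledge, no earlier result determines how many controls a TND needs when the panel is the only source of proxies.

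\section{Beyond equi-confounding}\label{sec:rank}

\subsection{Equi-confounding is the rank-one case}
Let $U$ be the unmeasured confounder, which may be continuous and multivariate. Call $p_j(U)=\Pr(Y_j^0=1\mid U)$ the \emph{risk profile} of pathogen $j$. Proportional profiles imply \eqref{eq:equi}. We allow instead
\[
p_j(U)=\lambda_{j1}f_1(U)+\dots+\lambda_{jd}f_d(U),\qquad d\le r,
\]
with unknown functions and loadings. For example, the $f_i$ could describe medically attended exposure at home, school and work, with each pathogen weighting these routes differently. We call the smallest such $d$ the \emph{confounding rank}.

Our model $\M(K,r,s)$ requires this representation for the focal pathogen and at least $K-s$ \emph{valid} controls. Valid controls are unaffected by vaccination, are independent of one another and of the focal infection given $U$, and any $d$ of their profiles are linearly independent (Appendix~\ref{app:assumptions}). A latent willingness to seek care that multiplies every risk can be included in $U$ without increasing the rank. The vaccine effect may vary arbitrarily with $U$. The other controls are unrestricted, so they may exhibit any of the three violations described in \cite{source}.

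\subsection{Co-detections determine how controls should be combined}
Take disjoint sets $W,Z$ of controls with $|W|=|Z|+1$, and solve
\begin{equation}\label{eq:bridge}
q_0(+)=\sum_{k\in W}h_k\,q_0(k),\qquad
q_0(+,l)=\sum_{k\in W}h_k\,q_0(k,l)\quad(l\in Z).
\end{equation}
Let $H(W,Z)$ be the square coefficient matrix of this system. When it is nonsingular, define
\begin{equation}\label{eq:R}
R(W,Z)=\frac{q_1(+)}{\sum_{k\in W}h_k\,q_1(k)}.
\end{equation}
The sampling factor cancels, so this is a function of the TND law. When the $OR_k$ are positive and finite,
\[
\frac1{R(W,Z)}=\sum_{k\in W}\frac{\omega_k}{OR_k},\qquad
\omega_k=\frac{h_k\,q_0(k)}{q_0(+)},\qquad \sum_{k\in W}\omega_k=1.
\]
The weights may be negative, so $R(W,Z)$ can lie outside the range of the $OR_k$.

System \eqref{eq:bridge} is a linear outcome bridge \cite{bridge} in which the pathogens in $Z$ replace the negative control exposure. The bridge vanishes for anyone with no positive result, which is why no rare-disease approximation is needed. Proposition~\ref{prop:bridge} gives conditions under which $R(W,Z)=RR_V$. Its case $Z=\emptyset$ is the identification result of \cite{source}.

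\subsection{Without co-detections, no panel is large enough}
Independence given $U$ is not needed at rank one, but it cannot simply be dropped at higher rank. If infections are mutually exclusive, rank two already prevents identification for every $K$, even when the vaccine affects no control (Proposition~\ref{prop:exclusive}).

\section{Two thresholds for the size of the panel}\label{sec:thresholds}

\subsection{Threshold 1: Identification in every population}
Proposition~\ref{prop:uniform} states that $RR_V$ is identified throughout $\M(K,r,s)$ if and only if
\begin{equation}\label{eq:t1}
K\ge 2r+2s-1.
\end{equation}
The analyst needs only the upper bounds $r$ and $s$. No separate completeness condition is imposed, since a nonsingular system \eqref{eq:bridge} of the right size always exists. At $r=1$, \eqref{eq:t1} is the majority rule known for invalid instruments and proxies \cite{kang,rakshit}. The sufficiency proof is related to the row-deletion argument of Anderson and Rubin \cite{anderson}.

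\subsection{Threshold 2: Identification in almost every population}
The populations that force \eqref{eq:t1} are highly structured, so it is natural to ask what is needed once coincidences are excluded. For $K\ge r\ge2$, Proposition~\ref{prop:generic} states that $RR_V$ is identified outside a Lebesgue null set of rank-$r$ parameters if and only if
\begin{equation}\label{eq:t2}
K\ge s+\kappa(r),\qquad
\kappa(r)=\begin{cases}r+1,&2\le r\le4,\\ r+2,&r\ge5.\end{cases}
\end{equation}
Identification here is global: every member of $\M(K,r,s)$ with the same TND law has the same $RR_V$. Below the threshold, identification fails on a nonempty open set.

An analyst who knew the loadings and the valid set would generally need $r$ valid controls. Thus ignorance of both costs at most two further controls, at any rank. By comparison, recovering $r$ factors from one covariance matrix requires roughly $\sqrt{2r}$ surplus variables \cite{ledermann,bekker}. The gain arises because the vaccinated and unvaccinated share control loadings but have different distributions of $U$. The reduction from $2s$ to $s$ parallels the plurality rule for instruments \cite{guo}.

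\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\centering
\textbf{Box 1: Necessary and sufficient numbers of controls}\\[6pt]
\begin{tabular}{lccccc}
Confounding rank & $2$ & $3$ & $4$ & $5$ & $r\ge5$\\
\midrule
Every population & $3+2s$ & $5+2s$ & $7+2s$ & $9+2s$ & $2r-1+2s$\\
Almost every population & $3+s$ & $4+s$ & $5+s$ & $7+s$ & $r+2+s$
\end{tabular}
\end{minipage}}
\end{center}

\subsection{Handling imperfect tests and marginal targets}
Suppose that assays have perfect specificity and miss infections independently, with positive sensitivities that do not depend on $(V,U)$. Each profile is then multiplied by a constant. The model and $RR_V$ are unchanged, so the identification results still apply.

If $W$ and $h$ are obtained within each stratum of $X$, integrating $\tau=\sum_kh_kq_1(k)$ over $X$ identifies the marginal risk ratio among the vaccinated as
\[
E[VY_+\mid Y\ne0]\Big/E\Big[V\sum_{k\in W(X)}h_k(X)Y_k\;\Big|\;Y\ne0\Big],
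\]
provided the denominator is integrable.

\section{Numerical example}\label{sec:example}
Consider two latent classes, in proportions $50{:}50$ among the unvaccinated and $20{:}80$ among the vaccinated. The vaccine halves the focal risk in each class. The following are exact population values, with risks in percent.

\begin{center}
\begin{tabular}{lcccc}
\toprule
 & Focal & Control 1 & Control 2 & Control 3\\
\midrule
Risk by class without vaccination & $2,\,10$ & $4,\,4$ & $8,\,4$ & $4,\,6$\\
Risk among the unvaccinated & 6 & 4 & 6 & 5\\
Risk among the vaccinated & 4.2 & 4 & 4.8 & 5.6\\
Co-detection with control 3, unvaccinated & 0.34 & 0.20 & 0.28 & --\\
$OR_k$ & -- & 0.700 & 0.875 & 0.625\\
\bottomrule
\end{tabular}
\end{center}

Every convex combination of the $OR_k$ puts VE between $12.5\%$ and $37.5\%$. With $W=\{1,2\}$ and $Z=\{3\}$, system \eqref{eq:bridge} gives $h=(4.5,-2)$ and $\omega=(3,-2)$. Hence $1/R=3/0.7-2/0.875=2$, which recovers the true VE of $50\%$.

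\section{Discussion}\label{sec:discussion}
Under equi-confounding, one looks for controls that resemble the focal pathogen. Our results support a second strategy, which is to choose controls whose risks jointly span the focal risk. Disagreement among the $OR_k$ then need not mean that any control should be excluded, and co-detections should be recorded before an attribution rule removes them.

There are three main limitations. First, interference between pathogens, or an effect of co-infection on testing, can violate conditional independence. The model absorbs such effects only if removing $s$ controls eliminates them. Second, structured violations, such as identical cross-protection against several controls, can lie in the exceptional set of Threshold~2. Threshold~1 is the appropriate guarantee when these are plausible. Third, these are identification results. For a fixed stratum and a correct choice of $W,Z$, the plug-in version of \eqref{eq:R} is asymptotically normal by the delta method. However, its variance can be large when co-detections are rare or $H(W,Z)$ is nearly singular, as in Section~\ref{sec:example}. We have not studied finite-sample inference after data-driven selection of controls.

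\appendix
\numberwithin{equation}{section}

\section{Appendix: Identification from co-detections}

\subsection{Assumptions and notation}\label{app:assumptions}
Let $r\ge1$ and $s\ge0$. A law belongs to $\M(K,r,s)$ if there are a latent variable $U$ and a set $\A$ of at least $K-s$ controls such that the following hold. Write $\A_+=\A\cup\{+\}$.
\begin{enumerate}[label=(A\arabic*)]
\item \textit{Consistency}: $Y=Y^V$.
\item \textit{Latent exchangeability and positivity}: for each $v$, $(Y_j^v)_{j\in\A_+}$ is independent of $V$ given $U$, and $0<\Pr(V=1\mid U)<1$.
\item \textit{Vaccine irrelevance}: $\Pr(Y_k^1=1\mid U)=p_k(U)$ for $k\in\A$.
\item \textit{Conditional independence}: for each $v$, the variables $Y_j^v$, $j\in\A_+$, are independent given $U$.
\item \textit{Confounding rank}: $p_+\ne0$, the space $\mathcal L=\operatorname{span}\{p_j:j\in\A_+\}$ has dimension $d\le r$, and any $d$ or fewer of the $p_k$, $k\in\A$, are linearly independent.
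\end{enumerate}
Functions of $U$ that agree almost surely are regarded as equal. The sufficiency proofs use (A4) only for pairs.

Define the measures $\mu_v(du)=\Pr(V=v,U\in du)$ and $\nu(du)=\Pr(V=1,Y_+=1,U\in du)$. Assumptions (A1)--(A4) give
\begin{equation}\label{eq:moments}
\begin{gathered}
q_0(S)=\int\prod_{j\in S}p_j\,d\mu_0\qquad(S\subseteq\A_+),\\
q_1(S)=\int\prod_{k\in S}p_k\,d\mu_1,\qquad
q_1(S\cup\{+\})=\int\prod_{k\in S}p_k\,d\nu\qquad(S\subseteq\A),
\end{gathered}
\end{equation}
and $\tau=\int p_+\,d\mu_1$.

\subsection{A generalization of equi-confounding}
The first result does not refer to $U$.

\begin{proposition}\label{prop:bridge}
Assume consistency, and that $E[Y_k^1\mid V=1]=E[Y_k^0\mid V=1]$ for $k\in W$. Suppose that for some $h$ the residual $\varepsilon=Y_+^0-\sum_{k\in W}h_kY_k^0$ satisfies
\[
E[\varepsilon\mid V=0]=E[\varepsilon\mid V=1]=0,\qquad E[\varepsilon Y_l\mid V=0]=0\quad(l\in Z).
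\]
If $H(W,Z)$ is nonsingular, then $RR_V=R(W,Z)$.
\end{proposition}

\begin{proof}
By consistency, the conditions given $V=0$ are the equations \eqref{eq:bridge}, so they determine $h$. The condition given $V=1$ yields $\tau=\sum_kh_k\Pr(V=1,Y_k^0=1)=\sum_kh_kq_1(k)$.
\end{proof}

For $W=\{k\}$ and $Z=\emptyset$, with positive risks, such an $h$ exists exactly when \eqref{eq:equi} holds.

\subsection{Mutually exclusive infections}
\begin{proposition}\label{prop:exclusive}
If (A4) is replaced by mutual exclusivity of infections, then for $r=2$, $s=0$ and any $K$, the law of $(V,Y)$ does not determine $RR_V$.
\end{proposition}

\begin{proof}
Let $U$ take two values, with $\mu_0=(1/4,1/4)$ and $\mu_1=(1/8,3/8)$. For small $\eta>0$, take $p_k=\eta(1,k)$ and let the focal risk under vaccination be $\eta$. Under exclusivity, the law of $(V,Y)$ is determined by $\Pr(V=1)$ and the $q_v(j)$. These agree for $p_+=\eta(1,3)$ and $p_+=\eta(3,1)$, whereas $\tau$ equals $5\eta/4$ and $3\eta/4$, respectively.
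\end{proof}

\section{Appendix: Identification in every population}

For a set $C$ of controls, choose disjoint $W,Z\subseteq C$ such that $H(W,Z)$ is nonsingular and of the largest possible order, breaking ties by a fixed rule. Put $R(C)=R(W,Z)$ whenever this is defined.

\begin{proposition}\label{prop:uniform}
The TND law determines $RR_V$ throughout $\M(K,r,s)$ if and only if $K\ge2r+2s-1$. In that case $RR_V$ is the unique number $x$ for which some set $B$ of $K-s$ controls satisfies
\[
R(C)=x\qquad\text{for every }C\subseteq B\text{ with }|C|=2r-1.
\]
For smaller $K$, even the full law of $(V,Y)$ does not determine $RR_V$.
\end{proposition}

\begin{proof}[Proof of sufficiency]
We first show that $R(C)=RR_V$ whenever $C\subseteq\A$ and $|C|=2r-1$. By positivity, $\langle\phi,\psi\rangle=\int\phi\psi\,d\mu_0$ is an inner product. For $Z\subseteq C$, define the linear map
\[
\Phi_Z(\phi)=\big(\langle\phi,1\rangle,\ (\langle\phi,p_l\rangle)_{l\in Z}\big),\qquad\phi\in\mathcal L.
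\]
By \eqref{eq:moments}, system \eqref{eq:bridge} reads $\Phi_Z(p_+)=\sum_{k\in W}h_k\Phi_Z(p_k)$. A nonsingular $H(W,Z)$ therefore has order at most $d$. If it has order $d$, then $\Phi_Z$ is injective, so $p_+=\sum_kh_kp_k$. Integrating against $\mu_1$ gives $R(W,Z)=RR_V$.

To see that order $d$ is attained, let $e$ be the orthogonal projection of the constant $1$ onto $\mathcal L$. It is nonzero because $\langle e,p_+\rangle=\langle1,p_+\rangle>0$. The profiles in $C$ span $\mathcal L$, so there is a set $Z\subseteq C$ of size $d-1$ such that $e$ and $(p_l)_{l\in Z}$ form a basis. Since $\langle\phi,1\rangle=\langle\phi,e\rangle$ on $\mathcal L$, the map $\Phi_Z$ is injective. At least $2r-d\ge d$ controls remain in $C$. By (A5), any $d$ of them form a set $W$ with $H(W,Z)$ nonsingular.

Thus $x=RR_V$ has the stated property, with $B\subseteq\A$. Conversely, any $B$ of size $K-s$ contains at least $K-2s\ge2r-1$ valid controls, so its common value $x$ must be $RR_V$.
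\end{proof}

\begin{proof}[Proof of necessity]
Deleting controls preserves (A1)--(A5) and does not increase the number of invalid controls. It therefore suffices to treat $K=2r+2s-2$. The construction adapts the moment-matching idea behind non-identifiability of binomial mixtures \cite{teicher}.

Begin with $C=\{1,\dots,2r-2\}$. Put $x_k=2r+k$, $x_+=4r-1$ and $Q(z)=\prod_{k\in C}(x_k-z)$. For $z=1,\dots,2r$ and small $\eta,c>0$, define
\[
p_j(z)=\frac{\eta}{x_j-z},\qquad
\mu_1(z)=c\binom{2r-1}{z-1}Q(z),\qquad
\mu_0(z)=(x_+-z)\,\mu_1(z).
\]
Let the focal risk under vaccination be $\eta/(4r)$ in each of these classes. Let $P$ have the $r$ odd values of $z$ as latent classes, and let $P'$ have the $r$ even values. Add to each a class in which all risks are zero, with masses chosen to make $\Pr(V=v)=1/2$. Generate infections according to (A1)--(A4). Every square submatrix of the Cauchy matrix $(1/(x_j-z))$ is nonsingular, so (A5) holds with $d=r$.

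The functional
\[
\Delta\phi=\sum_{z=1}^{2r}(-1)^z\binom{2r-1}{z-1}\phi(z)
\]
is a finite difference of order $2r-1$ and annihilates polynomials of degree at most $2r-2$. By \eqref{eq:moments}, for nonempty $S$ the difference $q_v'(S)-q_v(S)$ is $\Delta$ applied to such a polynomial. Indeed, each risk $p_j$ cancels one linear factor of $(x_+-z)Q(z)$ when $v=0$, and each control risk cancels one factor of $Q(z)$ when $v=1$. Hence $P$ and $P'$ give the same law of $(V,Y_+,Y_C)$. On the other hand, dividing $Q(z)$ by $x_+-z$ gives
\[
\tau'-\tau=c\eta\,\Delta\frac{Q(z)}{x_+-z}
=c\eta\,Q(x_+)\,\frac{(2r-1)!}{\prod_{z=1}^{2r}(x_+-z)}\ne0.
\]

Now add a set $B$ of $s$ valid controls to $P$, and a disjoint set $B'$ of $s$ valid controls to $P'$. In both cases use profiles $\eta/(x-z)$ with $x=4r,\dots,4r+s-1$, and risk zero in the added class. Under $P$, generate the controls in $B'$ as invalid controls from $P'(Y_{B'}\mid V,Y_+,Y_C)$. Under $P'$, generate those in $B$ from $P(Y_B\mid V,Y_+,Y_C)$. Set both potential outcomes of each invalid control equal to its observed value. Both laws belong to $\M(K,r,s)$, and both have observed distribution
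\[
P(V,Y_+,Y_C)\;P(Y_B\mid V,Y_+,Y_C)\;P'(Y_{B'}\mid V,Y_+,Y_C).
\]
Since $q_1(+)>0$ and $\tau\ne\tau'$, their risk ratios differ.
\end{proof}

\section{Appendix: Identification in almost every population}

\subsection{Setup}
Let $K\ge r\ge2$. Fix a valid set $\A$ with $|\A|\ge\max(r,K-s)$, and consider laws of rank exactly $r$. Let $f$ be the vector of profiles of the first $r$ controls in $\A$, and write $p_j=\lambda_j^\top f$. Collect in a finite vector $\theta$:
\begin{enumerate}[label=(\roman*),nosep]
\item $\lambda_+$ and the loadings of the remaining controls in $\A$;
\item the moments of $f$ of degrees $1,\dots,|\A|+1$ under $\mu_0$, $\mu_1$ and $\nu$, and the mass of $\nu$;
\item the $q_v(S)$ for all sets $S$ containing a control outside $\A$.
\end{enumerate}
By \eqref{eq:moments}, $\theta$ determines the TND law and $RR_V$. Let $\Theta_\A$ be the set of attainable values of $\theta$. It has nonempty interior by Lemma~\ref{lem:open}.

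Call $\theta$ \emph{ambiguous} if some law in $\M(K,r,s)$, with any valid set and any rank up to $r$, has the same TND law and a different $RR_V$.

\begin{proposition}\label{prop:generic}
Let $\kappa(r)$ be as in \eqref{eq:t2}.
\begin{enumerate}[label=(\alph*),nosep]
\item If $K-s\ge\kappa(r)$, the ambiguous points of every $\Theta_\A$ form a Lebesgue null set.
\item If $K-s<\kappa(r)$, some $\Theta_\A$ contains a nonempty open set of ambiguous points. The competing laws can be chosen to have the same full law of $(V,Y)$.
\end{enumerate}
\end{proposition}

For a set $C$ of controls, define the observable vectors
\[
m_v=(q_v(k))_{k\in C},\qquad n_v=(q_v(+,k))_{k\in C}.
\]
If $C$ is valid and $|C|\ge r$, put $p=(p_k)_{k\in C}$ and $\Sigma_v=\int pp^\top d\mu_v$. The off-diagonal entries of $\Sigma_v$ are the $q_v(j,k)$, while its diagonal is unobserved. Let $L$ be the column space of $\Sigma_0$. Then $L^\perp$ is the space of linear relations among the profiles, so $L$ contains $m_0,m_1,n_0,n_1$ and the columns of $\Sigma_1$. Writing $p_+=h^\top p$, we have
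\begin{equation}\label{eq:basic}
n_0=\Sigma_0h,\qquad q_0(+)=m_0^\top h,\qquad\tau=m_1^\top h.
\end{equation}
By (A5), $L$ is \emph{uniform}: any $\dim L$ coordinates are linearly independent on $L$.

\subsection{A rigidity lemma}
Let $L\subset\R^{r+2}$ have dimension $r$, and let $x,y$ be a basis of $L^\perp$. Put $a_j=(x_j,y_j)$ and $\pi_{jk}=\det(a_j,a_k)$. Uniformity means that $\pi_{jk}\ne0$ for $j\ne k$. Each row of $(\pi_{jk})$ lies in $L^\perp$ and has a zero in its diagonal position. Primes denote the same objects for another subspace. The next proof uses the rigidity of triangles under parallel redrawing, a standard idea in discrete geometry \cite{whiteley}.

\begin{lemma}\label{lem:rigid}
Let $L\ne L'$ be uniform $r$-dimensional subspaces of $\R^{r+2}$. On the space of symmetric matrices $\Sigma$ with columns in $L$, the linear system
\begin{equation}\label{eq:star}
\sum_{k\ne j}\pi'_{jk}\Sigma_{jk}=0\qquad(j=1,\dots,r+2)
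\end{equation}
has rank at least $r$.
\end{lemma}

\begin{proof}
Let $c'\in\R^{r+2}$ be a linear dependence among these equations. The symmetric matrix $N_{jk}=(c'_j-c'_k)\pi'_{jk}$ then defines a quadratic form that vanishes on $L$. Hence
\[
N=x\alpha^\top+\alpha x^\top+y\beta^\top+\beta y^\top
\]
for some vectors $\alpha,\beta$. Since $N_{jj}=0$ and $a_j\ne0$, we have $(\alpha_j,\beta_j)=c_j(-y_j,x_j)$ for some $c_j$. Substituting,
\begin{equation}\label{eq:parallel}
(c'_j-c'_k)\pi'_{jk}=(c_j-c_k)\pi_{jk}.
\end{equation}

Suppose that the rank is below $r$. The dependences then have dimension at least three, so two of them are linearly independent modulo constant vectors. Use these two as the coordinates of points $\xi'_j\in\R^2$, which are not all collinear. By \eqref{eq:parallel}, there are points $\xi_j$ with
\[
\xi_j-\xi_k=\rho_{jk}(\xi'_j-\xi'_k),\qquad\rho_{jk}=\pi'_{jk}/\pi_{jk}.
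\]
Summing around a triangle shows that $\rho_{ij}=\rho_{jk}=\rho_{ik}$ whenever $\xi'_i,\xi'_j,\xi'_k$ are not collinear.

Relabel so that $\xi'_1,\xi'_2,\xi'_3$ are not collinear. Change the basis of $L'^\perp$ so that $a'_1=a_1$ and $a'_2=a_2$. This multiplies all $\rho_{jk}$ by one constant, and gives $\rho_{12}=\rho_{13}=\rho_{23}=1$. A vector in $\R^2$ is determined by its determinants with two independent vectors, so $a'_3=a_3$. Every other $\xi'_k$ lies off at least one of the three side lines of the triangle, say the line through $\xi'_i$ and $\xi'_j$. Then $\rho_{ik}=\rho_{jk}=1$, so $a'_k=a_k$. Thus $L'=L$, a contradiction.
\end{proof}

\subsection{Sufficiency}
\begin{proof}[Proof of Proposition~\ref{prop:generic}(a)]
Let $P$ have parameter $\theta$, and let $P'\in\M(K,r,s)$ have the same TND law. Rescale $\mu'_0,\mu'_1,\nu'$ by a common constant so that $q'=q$. This leaves the risk ratio under $P'$ unchanged, and we must show that $\tau'=\tau$. Choose a set $C$ of $\kappa(r)$ controls that are valid under $P'$. There are finitely many possible $C$, so it suffices to find an exceptional null set for each.

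\medskip\noindent\emph{Step 1: If $C\subseteq\A$ and $L'=L$, then $\tau'=\tau$.}
Because $L$ is uniform and $|C|>r$, each coordinate is nonzero in some vector of $L^\perp$. The diagonal matrix $\Sigma'_0-\Sigma_0$ annihilates $L^\perp$, so it is zero. By \eqref{eq:basic}, $h'-h\in\ker\Sigma_0=L^\perp$. Since $m_1\in L$, we obtain $\tau'=\tau$.

It remains to show that, for almost every $\theta$, we must have $C\subseteq\A$ and $L'=L$.

\medskip\noindent\emph{Step 2: The case $|C|=r+2$.}
If $\dim L'<r$, replace $L'^\perp$ by a general two-dimensional subspace of itself. Since $L'^\perp$ projects onto every pair of coordinates, this enlarges $L'$ to a uniform subspace of dimension $r$. When $C\subseteq\A$, we can choose it to differ from $L$. In all cases, $m_0\in L'$ and both arrays $(q_v(j,k))$, $v=0,1$, satisfy \eqref{eq:star}.

Fix $L'$, and first suppose that $C$ contains some $j\notin\A$. For each $v$ and each $k\in C\setminus\{j\}$, the $k$th equation in \eqref{eq:star} determines $q_v(j,k)$ from entries that do not involve $j$. The $q_v(j,k)$ are coordinates of $\theta$. With the other coordinates fixed, we therefore have $2r+2$ independent affine conditions.

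Suppose instead that $C\subseteq\A$ and $L'\ne L$, and fix the loadings. By Lemma~\ref{lem:rigid}, there are at least $r$ independent linear conditions on the second moments of $f$ under each of $\mu_0$ and $\mu_1$. The requirement $m_0\in L'$ places at least one more on the first moments. This gives at least $2r+1$ conditions.

The subspaces $L'$ form a semialgebraic family of dimension $2r$. A semialgebraic union of sets of codimension at least $2r+1$ over such a family has codimension at least one \cite{bcr}. In both cases, Fubini's theorem shows that the compatible $\theta$ form a null set.

\medskip\noindent\emph{Step 3: The case $|C|=r+1$ and $r\le4$.}
The columns of $T=(m_0,m_1,n_0,n_1)$ lie in $L'$. For $k\in C\cap\A$, row $k$ of $T$ is $\lambda_k^\top J$, where
\[
J=\Big(\textstyle\int f\,d\mu_0,\ \int f\,d\mu_1,\ (\int ff^\top d\mu_0)\lambda_+,\ \int f\,d\nu\Big).
\]
With the second moments fixed, $J$ is an invertible linear function of $4r$ coordinates of $\theta$. If $C\subseteq\A$, the columns of $T$ therefore span $L$ almost everywhere, and so $L'=L$.

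Suppose that $C$ contains some $j\notin\A$. At most $r$ members of $C$ lie in $\A$, and their loadings are independent. The other rows of $T$ consist of coordinates of $\theta$. Hence $T$ has rank $\min(r+1,4)$ almost everywhere. For $r\le3$, this contradicts $\dim L'\le r$.

For $r=4$, the space $L'$ must be the column space of $T$. Its normal vector $g$ is determined by $T$ up to scale, and has no zero entry by uniformity. Let $D=C\setminus\{j\}$. From $\Sigma'_0g=0$ we obtain
\[
(\Sigma'_0)_{kk}=-\frac{g_j}{g_k}\,q_0(j,k)-\sum_{l\in D\setminus\{k\}}\frac{g_l}{g_k}\,q_0(k,l)\qquad(k\in D).
\]
Under $P'$, the focal profile is a linear combination of the four profiles in $D$. Therefore
\[
\det\begin{pmatrix}(\Sigma'_0)_{DD}&(n_0)_D\\ (m_0)_D^\top&q_0(+)\end{pmatrix}=0.
\]
The four coordinates $q_0(j,k)$, $k\in D$, do not occur in $T$, and enter this determinant only through the displayed diagonal entries. The coefficient of their product is $q_0(+)\prod_{k\in D}(-g_j/g_k)\ne0$. Thus the determinant vanishes only on a null set.
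\end{proof}

Step 2 applies at every rank, and its exceptional set involves only the controls. Hence when $K-s\ge r+2$, no genericity is needed in the focal loadings or the vaccine effect. In particular, constant and null effects are covered.

\subsection{Necessity}
We need two lemmas to turn algebraic solutions into probability laws.

\begin{lemma}\label{lem:open}
The set $\Theta_\A$ contains an open ball $\mathcal O$ on which $q_1(+)>0$ and any $r$ of the $\lambda_j$, $j\in\A_+$, are independent. Each point of $\mathcal O$ is attained by a law with $\Pr(V=1)=1/2$. At the center of $\mathcal O$, $\int f\,d\nu=\alpha\int f\,d\mu_1$ for some $\alpha\in(0,1)$.
\end{lemma}

\begin{proof}
Choose the free loadings positive and in general position. Choose a closed ball $B\subset\R^r$ on which all $\lambda_j^\top f$ lie in $(0,1)$, and let $U=f$ take values in $B\cup\{0\}$. Give each $\mu_v$ mass $1/4$ spread uniformly on $B$ and mass $1/4$ at zero. Set $\nu=\alpha\mu_1$ on $B$ and $\nu(\{0\})=0$. Let the invalid controls be independent fair coins. Every cell of $(V,Y)$ has positive probability.

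The Gram matrix of the monomials on $B$ is positive definite. Any small change in the moments (ii) can therefore be produced by adding small polynomials to the three densities. The densities stay positive, and the vaccinated focal risk $d\nu/d\mu_1$ stays below one. Adjust the atoms to keep $\Pr(V=v)=1/2$. Small changes in (i) keep the risks in $(0,1)$ on $B$ and preserve general position.

Finally, inclusion--exclusion converts any nearby $\theta$ into a table for $(V,Y)$ with positive cells. Its $(V,Y_+,Y_\A)$ margin is that of the latent model just constructed. Draw the invalid controls from their conditional law in this table.
\end{proof}

\begin{lemma}\label{lem:products}
Let $\ell_1,\dots,\ell_M$ be linear forms on $\R^r$, with $M\ge r$ and any $r$ of them independent. For $i\ge M-r+1$, the products $\prod_{j\in S}\ell_j$ with $|S|=i$ are linearly independent. Consequently, after a small change in the forms, the integrals of these products can be restored by a small change in the moments of degree $i$, depending continuously on the forms and the original moments.
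\end{lemma}

\begin{proof}
At most $r-1$ forms lie outside $S$, and no form in $S$ is in their span. Choose a point at which they all vanish and no form in $S$ does. At that point, only the product indexed by $S$ is nonzero. This proves independence. The linear map from moments to integrals thus has full row rank, and so has a locally continuous right inverse.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}(b)]
For each $\theta$ in an open subset of $\mathcal O$, we construct $\theta'\in\mathcal O$ with the same $q_v(S)$ and a different $\tau$. By Lemma~\ref{lem:open}, this proves the claim. The coordinates (iii) are never changed, and we take $C=\A$.

\medskip\noindent\textbf{Case 1: $K-s\le r$.}
Take $|\A|=r$, so that $p=f$. On a nonempty open subset of $\mathcal O$, the vectors $m_0$ and $m_1$ are independent. Move $\lambda_+$ slightly in a direction orthogonal to $m_0$ but not to $m_1$. This changes $\tau$, but preserves every $q_1(S)$ and every singleton $q_0(j)$. Lemma~\ref{lem:products}, with $M=r+1$, restores all $q_0(S)$ with $|S|\ge2$.

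\medskip\noindent\textbf{Case 2: $K-s=r+1$ and $r\ge5$.}
Take $|\A|=r+1$. Then $L=g^\perp$, where $g$ has no zero entry.

\medskip\noindent\emph{Step 1: Reduction to one equation.}
Let $y$ be orthogonal to $m_0,m_1,n_0$. For small $t$, put
\[
g_t=g+ty,\qquad
\Sigma(t)=\Sigma_0-\operatorname{diag}\!\left(\frac{t\,(\Sigma_0y)_k}{g_k+ty_k}\right).
\]
Then $\Sigma(t)g_t=0$, and $\Sigma(t)$ has rank $r$. Since $n_0\perp g_t$, the equation $\Sigma(t)h_t=n_0$ has a solution, analytic in $t$, that is unique up to adding multiples of $g_t$. The functions
\[
F(t)=m_0^\top h_t-q_0(+),\qquad G(t)=m_1^\top h_t
\]
do not depend on the choice of solution. They satisfy $F(0)=0$ and $G(0)=\tau$.

Suppose that $y\perp n_1$ as well, and that $F(t)=0$. Define $\theta'$ by taking control loadings with relation $g_t$ and focal profile $h_t^\top p$. Keep the first moments of $f$ and the mass of $\nu$. Take the leading $r\times r$ block of $\Sigma(t)$ as the second moments of $f$ under $\mu_0$. These choices reproduce $m_0,m_1,n_0,n_1$, both $q_v(+)$, and all $q_0(j,k)$.

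Lemma~\ref{lem:products} restores every remaining probability in \eqref{eq:moments}. We apply it with $M=r+2$ to degrees at least three under $\mu_0$, and with $M=r+1$ to degrees at least two under $\mu_1$ and $\nu$. The resulting $\theta'$ depends continuously on $(\theta,y,t)$, equals $\theta$ at $t=0$, and has $\tau'=G(t)$. We therefore seek a small root $t\ne0$ of $F$ with $G(t)\ne G(0)$.

\medskip\noindent\emph{Step 2: A double root.}
Fix the control loadings. Multiplying coordinate $k$ of $p$ by $g_k$, and dividing coordinate $k$ of $g,y,h$ by $g_k$, leaves $F$ and $G$ unchanged. We may thus calculate with $g=\one$. Write
\[
m_0=\Sigma_0b,\qquad m_1=\Sigma_0c,\qquad n_0=\Sigma_0h,\qquad w=\Sigma_0y.
\]
As $y$ varies, $w$ ranges over all vectors orthogonal to $\one,b,c,h$. Below, juxtaposed vectors are multiplied coordinatewise. Expanding $h_t=h+th^{(1)}+t^2h^{(2)}+\cdots$ gives
\[
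\Sigma_0h^{(1)}=wh,\qquad\Sigma_0h^{(2)}=wh^{(1)}-wyh.
\]
Hence $F'(0)=w^\top(bh)$ and $G'(0)=w^\top(ch)$. Let $\Gamma$ be the Moore--Penrose inverse of $\Sigma_0$. Modulo $\one$, we have $h^{(1)}=\Gamma(wh)$ and $y=\Gamma w$. When $F'(0)=0$, both $wb$ and $wbh$ are orthogonal to $\one$, and so
\begin{equation}\label{eq:second}
F''(0)=2(wb)^\top\Gamma(wh)-2(wbh)^\top\Gamma w
=-\sum_{j,k}\Gamma_{jk}w_jw_k(b_j-b_k)(h_j-h_k).
\end{equation}

Because $r+1\ge6$, we can take $w$ supported on the first six coordinates, with entries the signed $5\times5$ minors of the rows $\one,b,c,h,bh$ restricted to those coordinates. Then $w$ is orthogonal to all five rows, so $F'(0)=0$. Both $w^\top(ch)$ and the last expression in \eqref{eq:second} are polynomials in $(\Gamma,b,c,h)$, where $\Gamma$ ranges over symmetric matrices with $\Gamma\one=0$.

Neither polynomial is identically zero. To see this, take $b_k=k$, $h_k=k^2$ and $c_k=k^4$. Then $w$ is a nonzero multiple of the fifth-difference vector $(1,-5,10,-10,5,-1,0,\dots,0)$, which does not annihilate $ch=(k^6)_k$. With $\Gamma=(e_1-e_2)(e_1-e_2)^\top$, where $e_1,e_2$ are coordinate vectors, expression \eqref{eq:second} equals $6w_1w_2\ne0$.

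As $\theta$ varies in $\mathcal O$ subject to $n_1=\alpha m_1$, the possible $(\Gamma,b,c,h)$ fill a nonempty open set. We can therefore choose such a point $\theta^*$, and a direction $y$, with
\[
F'(0)=0,\qquad F''(0)\ne0,\qquad G'(0)\ne0.
\]

\medskip\noindent\emph{Step 3: Splitting the root.}
Since the vector of minors $w$ is nonzero, $\one,b,c,h,bh$ are independent. Choose $\tilde w$ orthogonal to the first four but not to $bh$, and replace $y$ by $y+\delta\Gamma\tilde w$. The function $F(t)/t$ is analytic in $(t,\delta)$ and has a simple zero at $t=0$ when $\delta=0$. By the implicit function theorem, it has a simple zero $t_\delta$ that tends to zero with $\delta$. Its value at $t=0$ is $\delta\,\tilde w^\top(bh)$, so $t_\delta\ne0$ when $\delta\ne0$. Since $G'$ is nonzero near $(t,\delta)=(0,0)$, we also have $G(t_\delta)\ne G(0)$. At $\theta^*$ the condition $y\perp n_1$ is automatic. Fix $\delta\ne0$ so small that the resulting $\theta'$ lies in $\mathcal O$.

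\medskip\noindent\emph{Step 4: An open set of ambiguous points.}
The vectors $m_0,m_1,n_0$ are independent because $\one,b,c,h$ are. The space $L\cap y^\perp$ has dimension at least $r-1\ge4$. We can thus move $n_1$ slightly within this space so that $m_0,m_1,n_0,n_1$ become independent. This changes neither $F$ nor $G$, and keeps both parameter points in $\mathcal O$. Call the new point $\theta^{**}$.

For $\theta$ near $\theta^{**}$, project $y$ onto the orthogonal complement of the four vectors $m_0,m_1,n_0,n_1$ belonging to $\theta$. By their independence, this projection is continuous in $\theta$. The simple root $t_\delta$ of $F$ persists, as do the conditions $G(t)\ne G(0)$ and $\theta'\in\mathcal O$. By Step 1, every $\theta$ in a neighborhood of $\theta^{**}$ is ambiguous.
\end{proof}

\end{document}
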